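# A short proof that collinear connectedness loci have infinitely many holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one computer-free proof, valid for every $n\ge2$, that the connectedness locus $\mathcal M_n$ of $n$ equally spaced collinear similarities has infinitely many holes. The holes accumulate at $\mathrm i\sqrt n$, where the attractor is a rectangle. Near this point, first-order asymptotics suffice.

## 1. Introduction

Let $n\ge2$ and $A_n=\{-n+1,-n+3,\dots,n-1\}$. For $|c|>1$, the maps $z\mapsto a+z/c$, $a\in A_n$, have the attractor
$$E(c,n)=\Big\{\sum_{k\ge0}a_kc^{-k}:a_k\in A_n\Big\}.$$
Let $\mathcal M_n$ be the set of $c$ for which $E(c,n)$ is connected. A *hole* of $\mathcal M_n$ is a bounded component of $\{|c|>1\}\setminus\mathcal M_n$.

**Known results.** For $n=2$, Barnsley and Harrington [BH] observed holes numerically and Bandt [Ba] proved that one exists. Calegari, Koch and Walker [CKW] gave a computer-assisted proof that there are infinitely many, accumulating at $1/c\approx0.3719+0.5194\,\mathrm i$.

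For $n\ge3$ the statement was suggested in [EJS] and proved by Espigulé [E]. That proof uses words of length at least 18, a polynomial of degree 13, five ranges of $n$, and tables of Sturm, subresultant and pruning certificates. It relies on [CKW] for $n=2$. I know of no other proofs.

**Theorem.** *For every $n\ge2$, the set $\mathcal M_n$ has infinitely many holes. More precisely, every neighbourhood of $\mathrm i\sqrt n$ contains infinitely many holes.*

**What is new.** The proof treats all $n\ge2$ at once and needs no numerical computation or certificates. The accumulation point $\mathrm i\sqrt n$ also appears to be new. Besides basic complex analysis, the only result quoted is Hata's criterion [H]: the attractor of finitely many contractions is connected if the intersection graph of its first-level pieces is connected.

**Borrowed ideas.** Testing connectedness by the orbit of one point in a difference set is standard [Bo, Ba, EJS]. The self-covering argument in Lemma 1 follows [SX, EJS, EJ]. Transferring a picture from the difference set to the parameter plane is in the spirit of [S, CKW]. As in [E], four regions of $\mathcal M_n$ will surround an exterior point.

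**Outline.** Near $\mathrm i\sqrt n$, connectedness is equivalent to $s\in\Lambda$, where $s$ is a marked point and $\Lambda$ is nearly a rectangle. Under magnification, the lower edge of $\Lambda$ shows right-angled steps (Lemma 5). We choose parameters for which the orbit of $s$ splits into two main branches, each arriving at a step. The second branch makes two extra quarter turns at corners of $\Lambda$ (Lemma 6). In the parameter plane the two steps therefore face each other, and they enclose a gap.

## 2. The difference set near $\mathrm i\sqrt n$

Fix $n\ge2$ and put $h=n-1$ and $c_0=\mathrm i\sqrt n$. A *digit* is an integer in $[-h,h]$. Define
$$\rho=-c^2,\qquad \kappa=\frac h{\rho-1},\qquad s=\frac{1-\kappa}{c},$$
so that
$$\rho\kappa=\kappa+h,\qquad 1=\kappa+cs,\qquad \rho-n=(\rho-1)cs .$$
As $c\to c_0$ we have $\rho\to n$, $\kappa\to1$ and $s\to0$. Define the compact sets
$$\Gamma=\Big\{\sum_{k\ge1}d_kc^{-k}: d_k\text{ digits}\Big\},\qquad \Lambda=\Gamma+c\kappa .$$
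Then $\Gamma=-\Gamma$, and $z\in\Gamma$ if and only if $cz+d\in\Gamma$ for some digit $d$. The *successors* of a point $z$ are the points $\rho z+d$ with $d$ a digit.

**Convention.** The parameter $c$ runs through a sequence tending to $c_0$. Other quantities, including exponents, may vary along the sequence unless they are called fixed. Statements such as $z\in\Lambda$, and implications between them, are asserted for all sufficiently late terms. Since the sequences are arbitrary, the lemmas hold uniformly in the exponents, and we may pass to subsequences when arguing by contradiction.

**Lemma 1.** *Let $P=[-1,1]+\mathrm i\,[0,2\sqrt n]$.*

*(a) If $z\in\Lambda$, then $\operatorname{dist}(z,P)\to0$. If $z$ tends to an interior point of $P$, then $z\in\Lambda$.*

*(b) If a successor of $z$ lies in $\Lambda$, then $z\in\Lambda$. The converse holds if $z$ is bounded and $\operatorname{Im}z\to0$.*

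*(c) If $z\to0$, then $1+z\in\Lambda\iff -\kappa+s+z/c\in\Lambda$.*

*(d) $c\in\mathcal M_n\iff s\in\Lambda$.*

*Proof.* (a) The first claim follows from
$$h\sum_{k\ge1}|\operatorname{Re}c^{-k}|\to1,\qquad h\sum_{k\ge1}|\operatorname{Im}c^{-k}|\to\sqrt n,\qquad c\kappa\to c_0 .$$
For the second, fix $r\in[\frac12,1)$ and let $P_r=\{u-\bar cv:u,v\in[-r,r]\}$. For such $u,v$ we have $c(u-\bar cv)=u'-\bar cu$, where $u'=2u\operatorname{Re}c-|c|^2v$. Since $|u'|\le nr+o(1)<h+r$, some digit $d$ has $|u'+d|\le r$. So each $z\in P_r$ has an image $cz+d\in P_r$, and iterating gives $P_r\subset\Gamma$. Now take $r$ close to $1$.

(b) Since $c(z-c\kappa)=\kappa+cz+h$, we have $z\in\Lambda$ if and only if $\kappa+cz+e\in\Gamma$ for some integer $e\in[0,2h]$. If $z$ is bounded and $\operatorname{Im}z\to0$, this point has real part $1+e+o(1)$, which forces $e=0$. For such $z$, therefore,
$$z\in\Lambda\iff\kappa+cz\in\Gamma, \tag{1}$$
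and $\Leftarrow$ holds for all $z$. The right side of (1) says that $c\kappa-\rho z-d\in\Gamma$ for some digit $d$. As $\Gamma=-\Gamma$, this means $\rho z+d\in\Lambda$.

(c) Apply (1) to $z'=-\kappa+s+z/c$, noting that $\kappa+cz'=1+z-c\kappa$.

(d) Write $E=E(c,n)$. Since $(E-E)/c=2\Gamma$, the pieces $a+E/c$ and $a'+E/c$ meet exactly when the integer $(a-a')/2$ lies in $\Gamma$. By (a), $\Gamma$ contains no integer of modulus at least $2$. So the pieces are pairwise disjoint if $1\notin\Gamma$, while consecutive pieces meet if $1\in\Gamma$. With Hata's criterion this gives $c\in\mathcal M_n\iff1\in\Gamma$. Now apply (1) to $z=s$. ∎

## 3. The parameters

Consider the rectangle
$$Q=\{A-c_0B:\ -1\le A\le2,\ -\tfrac1{2n}\le B\le1\},$$
and fix an open disc $D\supset Q$. For a large integer $m$ and $\theta\in D$, define successively
$$N=\rho^m,\qquad \xi=\frac{\theta}{n^2N},\qquad \zeta=\frac{1+\xi}{\rho N^2},\qquad t=\frac{1+\zeta}{N},\qquad w=\frac{\kappa+t}{\rho^4N}.$$
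We choose $c$ to solve
$$Ns=\kappa+cw. \tag{2}$$

**Lemma 2.** *For large $m$, equation (2) has a solution $c=c_m(\theta)\ne c_0$ that is holomorphic in $\theta\in D$. As $m\to\infty$, uniformly in $\theta$, we have $c\to c_0$ and*
$$N(\rho-n)\to hc_0,\qquad Ns\to1,\qquad Nt\to1,\qquad Nw\to n^{-4}.$$
*Moreover $\rho^k/n^k\to1$ uniformly for $|k|\le3m$.*

*Proof.* Put $\rho=n+hc_0n^{-m}u$ and $c=\mathrm i\sqrt\rho$, where $|u-1|\le\frac12$. Uniformly in $u$ and $\theta$, we have $\rho^k/n^k\to1$ for $|k|\le 3m$, and
$$Ns-\kappa-cw=\frac{N(\rho-n)}{c(\rho-1)}-\kappa-cw\longrightarrow u-1 .$$
By Rouché's theorem the left side has exactly one zero $u$, which is simple and tends to $1$ uniformly. It is holomorphic in $\theta$ by the implicit function theorem. The stated limits follow. ∎

From now on $c=c_m(\theta)$, where $m\to\infty$ along any sequence and $\theta\in Q$ tends to a limit $A-c_0B$.

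## 4. The lower edge of $\Lambda$

Define the magnified height
$$Y(z)=n^{m-1/2}\operatorname{Im}z .$$
If $Nz\to\alpha+c_0\beta$, then $Y(z)\to\beta$. Here and below, $\alpha$ and $\beta$ are real. In particular,
$$Y(\rho)\to h,\qquad Y(s)\to0,\qquad Y(-\kappa)=Y(cs)\to1 .$$
We say that $z$ has *type* $(x,y)$ if $\operatorname{Re}z\to x$ and $Y(z)\to y\in[-\infty,\infty)$.

**Lemma 3 (height bounds).** *Let $z\in\Lambda$ have type $(x,y)$.*

*(a) $|x|\le1$ and $y\ge-1$.*

*(b) If $x\le0$, then $y\ge-1/n$.*

*(c) If $x\le-h/n$, then $y\ge0$.*

*(d) If $x=-1$, then $y\ge1$.*

*Proof.* We use the identity $Y(\rho z+d)=(\operatorname{Re}\rho)\,Y(z)+Y(\rho)\operatorname{Re}z$.

Let $z_*$ be a lowest point of $\Lambda$. By Lemma 1(a), $\operatorname{Im}z_*\to0$. So $z_*$ has a successor in $\Lambda$, which is no lower than $z_*$. Hence
$$(\operatorname{Re}\rho-1)Y(z_*)\ge-Y(\rho)\operatorname{Re}z_*\ge-h-o(1).$$
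Together with Lemma 1(a), this proves (a).

It follows that $\operatorname{Im}z\to0$. Along a subsequence, $z$ therefore has a successor in $\Lambda$ of type
$$(x',y')=(nx+d,\ ny+hx),\qquad |d|\le h.$$
In case (b), $ny\ge y'\ge-1$. In case (c), $x'\le0$, so (b) gives $ny=y'-hx\ge(h^2-1)/n\ge0$. In case (d), necessarily $x'=-1$, and $y'-1=n(y-1)$. If $y<1$, finitely many repetitions of this step contradict (a). ∎

Call $\eta$ *good* if $\eta\in\Lambda$ or $1+\eta\in\Lambda$. Both points are successors of $\rho^{-1}(1+\eta)$, so
$$\eta\text{ good}\ \Longrightarrow\ \rho^{-k}(1+\eta)\in\Lambda\quad\text{for all }k\ge1. \tag{3}$$
The next lemma gives a partial converse.

**Lemma 4 (forced digits).** *Let $N\eta\to\alpha+c_0\beta$ with $\beta\le0$, and let $1\le k\le2m$.*

*(a) If $\rho^{-k}(1+\eta)+e\in\Lambda$ for an integer $e\neq0$, then $e=1$ and $k-m\to+\infty$.*

*(b) If $k\le m$ and some integer translate of $\rho^{-k}(1+\eta)$ lies in $\Lambda$, then $\eta$ is good.*

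*Proof.* (a) Put $z=\rho^{-k}(1+\eta)$. From $\rho^{-k}=n^{-k}-kn^{-k-1}(\rho-n)(1+o(1))$ we get
$$Y(z)=n^{-k}(\beta-kh/n)+o(1).$$
We may assume that $e$ is fixed, and that $k$ is fixed or tends to infinity.

If $k$ is fixed, then $z+e$ has type $(n^{-k}+e,y)$ with $y<0$. Lemma 3(a) forces $e=-1$, and this contradicts Lemma 3(c).

So $k\to\infty$, and $z+e$ has type $(e,0)$. By Lemma 3(a,d), $e=1$. By Lemma 1(c), $-\kappa+s+z/c\in\Lambda$. This point tends to $-1$, and
$$Y(-\kappa+s+z/c)=1+o(1)-n^{m-k-1}(1+o(1)).$$
Lemma 3(d) now gives $k-m\to+\infty$.

(b) By (a), for $1\le l\le m$ no nonzero integer translate of $\rho^{-l}(1+\eta)$ lies in $\Lambda$. Taking successors, we find that $\rho^{-k}(1+\eta),\dots,\rho^{-1}(1+\eta)$ all lie in $\Lambda$, and so does $\eta+e$ for some integer $e$. By Lemma 3(a,d), $e\in\{0,1\}$. ∎

**Lemma 5 (the step).** *Let $N\eta\to\alpha+c_0\beta$.*

*(a) If $\beta>0$, or if $\alpha<0$ and $\beta>-1$, then $\eta$ is good.*

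*(b) If $\beta<0$ and $\eta\in\Lambda$, then along a subsequence $1+\rho^k\eta\in\Lambda$ for some fixed $k\ge1$ with $n^k\beta\ge-1$.*

*(c) If $\alpha>0>\beta$, then $\eta$ is not good.*

*Proof.* (a) Fix a large integer $l$. Applying $z\mapsto\rho z$ to $\eta$, and $z\mapsto\rho z-h$ to $1+\eta$, each $m-l$ times, gives
$$\rho^{m-l}\eta\to n^{-l}(\alpha+c_0\beta),\qquad \kappa+\rho^{m-l}(cs+\eta)\to1+n^{-l}\big(\alpha+c_0(1+\beta)\big).$$
One of these limits is interior to $P$. Apply Lemma 1(a,b).

(b) For fixed $k$ the point $\rho^k\eta$ has type $(0,n^k\beta)$, so it is outside $\Lambda$ if $n^k\beta<-1$. The least $k\ge1$ with $\rho^k\eta\notin\Lambda$ is therefore bounded, and we may take it to be fixed. By Lemma 1(b), $\rho^k\eta+e\in\Lambda$ for some integer $e\ne0$. Lemma 3(a,d) gives $e=1$ and $n^k\beta\ge-1$.

(c) Otherwise, by (b), along a subsequence $1+\rho^k\eta\in\Lambda$ for some fixed $k\ge0$. By Lemma 1(c), $-\kappa+s+\rho^k\eta/c\in\Lambda$. This point has type $(-1,\,1-n^{k-1}\alpha)$, contradicting Lemma 3(d). ∎

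**Lemma 6 (turning a corner).** *Let $z\to0$, $k\ge1$ and $z'=\rho^k(s+z/c)-\kappa$. Suppose that $z'$ tends to a negative real number, or that $z'\to0$ and $\limsup Y(z')\le0$. Then*
$$1+z\in\Lambda\iff z'\in\Lambda .$$

*Proof.* For $0\le l\le k$ put
$$p_l=\rho^l(s+z/c)-\kappa=\rho^{l-k}(z'+\kappa)-\kappa .$$
These points are bounded, and their imaginary parts tend to $0$ uniformly. The successors of $p_{l-1}$ are the points $p_l-e$ with $0\le e\le2h$.

We claim that $p_l-e\notin\Lambda$ when $e\ge1$. For $l<k$ this holds because $\operatorname{Re}p_l\le-\frac12+o(1)$. For $l=k$ it follows from the hypothesis and Lemma 3(a,d).

Hence $p_{l-1}\in\Lambda\iff p_l\in\Lambda$ for $1\le l\le k$. Finally $p_k=z'$, and $p_0\in\Lambda\iff1+z\in\Lambda$ by Lemma 1(c). ∎

## 5. Proof of the theorem

### Step 1. Following the marked point

By (2), $s=\rho^{-m}(1+\eta)$ with $\eta=cw-cs$, and $N\eta\to c_0(n^{-4}-1)$. By (3) and Lemma 4(b), $s\in\Lambda$ if and only if $\eta$ is good.

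Lemma 3(b) shows that $\eta\notin\Lambda$, since $n^{-4}-1<-1/n$. Lemma 6 with $k=m+4$ shows that $1+\eta\in\Lambda$ if and only if $\rho^{m+4}w-\kappa=t$ lies in $\Lambda$. Finally, $t=\rho^{-m}(1+\zeta)$ with $N\zeta\to0$, so (3) and Lemma 4(b) apply again. With Lemma 1(d), we conclude that
$$c\in\mathcal M_n\iff \zeta\in\Lambda\ \text{ or }\ 1+\zeta\in\Lambda. \tag{4}$$

### Step 2. Two more corners

By (2), the point $z'$ of Lemma 6 with exponent $m$ is $cw+Nz/c$. Taking $z=\rho^j\zeta$ and then $z=\rho^kz_j$ gives the points
$$z_j=\frac cN\Big(\rho^{-4}(\kappa+t)-\rho^{j-2}(1+\xi)\Big),\qquad z_{jk}=cw+\rho^{k-4}(\kappa+t)-\rho^{j+k-2}(1+\xi).$$
If $j\ge0$ and $m-j\to+\infty$, then $z_j\to0$ and
$$Y(z_j)=n^{-4}-n^{j-2}(1+o(1))<0. \tag{5}$$
If $j\ge0$ and $k\ge1$ are fixed, then $z_{jk}\to n^{k-4}-n^{j+k-2}<0$. Under these respective conditions, Lemma 6 gives
$$1+\rho^j\zeta\in\Lambda\iff z_j\in\Lambda,\qquad\qquad 1+\rho^kz_j\in\Lambda\iff z_{jk}\in\Lambda. \tag{6}$$

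For $a,b\in\{2,3\}$ put $\eta_{ab}=t-cs+\rho^acw-\rho^b\xi$. Since $\kappa=1-cs$,
$$\rho z_{01}+1=\frac{1+\eta_{32}}{\rho^2},\qquad z_{02}+1=\frac{1+\eta_{22}}{\rho^2},\qquad z_{11}+1=\frac{1+\eta_{33}}{\rho^3}. \tag{7}$$
By Lemma 2,
$$N\xi\to n^{-2}(A-c_0B),\qquad N\eta_{ab}\to(1-n^{b-2}A)+c_0\,(n^{a-4}-1+n^{b-2}B). \tag{8}$$

### Step 3. For large $m$, $c_m(\partial Q)\subset\mathcal M_n$

By compactness, it suffices to show that $c\in\mathcal M_n$ whenever the limit $A-c_0B$ lies on $\partial Q$.

On the sides $B=-\frac1{2n}$ and $A=-1$, Lemma 5(a) and (8) show that $\xi$ is good. By (3), $\zeta=\rho^{-2m-1}(1+\xi)\in\Lambda$.

On the sides $B=1$ and $A=2$, Lemma 5(a) shows that $\eta_{32}$ is good, because
$$N\eta_{32}\to(1-A)+c_0\big(B-1+\tfrac1n\big).$$
By (3) and (7), $\rho z_{01}+1\in\Lambda$. Using Lemma 1(b) and (6) alternately, we find that $z_{01}$, $1+\rho z_0$, $z_0$ and $1+\zeta$ lie in $\Lambda$.

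In both cases (4) gives $c\in\mathcal M_n$.

### Step 4. An exterior point

Let $\theta_*$ be the interior point of $Q$ with $A=B=n^{-3}$. We show that $c_m(\theta_*)\notin\mathcal M_n$ for large $m$.

At $\theta_*$, every limit in (8) has the form $\alpha+c_0\beta$ with $\alpha>0>\beta$, since $n^{-1}+n^{-2}<1$. By Lemma 5(c), neither $\xi$ nor any $\eta_{ab}$ is good. Lemma 4(b) and (7) then show that no integer translate of $\rho^{2m}\zeta=\rho^{-1}(1+\xi)$, $\rho z_{01}$, $z_{02}$ or $z_{11}$ lies in $\Lambda$. Using Lemma 1(b) for $z_{01}$, we get
$$\rho^{2m}\zeta,\ z_{01},\ z_{02},\ z_{11}\notin\Lambda. \tag{9}$$

Suppose that $c_m(\theta_*)\in\mathcal M_n$ for infinitely many $m$. We claim that, along a subsequence,
$$1+\rho^j\zeta\in\Lambda\quad\text{for some } j\ge0\text{ with } m-j\to+\infty .$$
If $1+\zeta\in\Lambda$, take $j=0$. Otherwise $\zeta\in\Lambda$ by (4), and by (9) there is a least $j\in[1,2m]$ with $\rho^j\zeta\notin\Lambda$. By Lemma 1(b), a nonzero integer translate of $\rho^j\zeta=\rho^{-(2m+1-j)}(1+\xi)$ lies in $\Lambda$. Lemma 4(a) proves the claim.

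By (6), $z_j\in\Lambda$. By (5) and Lemma 3(a), $j$ is bounded, so we may take it to be fixed. Then $Nz_j\to c_0(n^{-4}-n^{j-2})$. Along a further subsequence, Lemma 5(b) gives a fixed $k\ge1$ with $1+\rho^kz_j\in\Lambda$ and
$$1\ge n^k(n^{j-2}-n^{-4})\ge\tfrac34\,n^{j+k-2}.$$
Thus $j+k\le2$, so $(j,k)$ is $(0,1)$, $(0,2)$ or $(1,1)$. But $z_{jk}\in\Lambda$ by (6), which contradicts (9).

### Step 5. Conclusion

Let $m$ be large. By Steps 3 and 4, the holomorphic map $c_m$ is not constant. So $U_m=c_m(\operatorname{int}Q)$ is a bounded open set, and
$$\partial U_m\subset c_m(\partial Q)\subset\mathcal M_n .$$
Let $H_m$ be the component of $\{|c|>1\}\setminus\mathcal M_n$ containing $c_m(\theta_*)$. It meets $U_m$ and misses $\partial U_m$. Hence $H_m\subset U_m$, and $H_m$ is a hole.

By Lemma 2, every neighbourhood of $c_0$ contains $U_m$ for all large $m$. Since $H_m$ contains the point $c_m(\theta_*)\ne c_0$, it equals $H_{m'}$ for only finitely many $m'$. Therefore every neighbourhood of $c_0=\mathrm i\sqrt n$ contains infinitely many holes of $\mathcal M_n$. ∎
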